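\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}
\usepackage[hmargin=1.3in]{geometry}

\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\vp}{\varphi}
\newcommand{\ocan}{\omega_{\mathrm{can}}}
\newcommand{\on}{\omega^\natural}
\newcommand{\gn}{g^\natural}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Higher-order Ricci estimates by integration by parts]{Higher-order Ricci estimates along immortal K\"ahler-Ricci flows by integration by parts}
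\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kong's curvature estimates for the K\"ahler-Ricci flow on compact K\"ahler manifolds with semiample canonical bundle and intermediate Kodaira dimension. These bound $\nabla\Ric$, $\Delta\Ric$ and $\nabla^2R$ away from the singular fibers, and exhibit a blow-up at third order. We do not use the asymptotic expansion of Hein-Lee-Tosatti. Starting from the $C^0$ convergence of the metrics, we bound the Lie derivatives of the K\"ahler form by Stokes' theorem and the Gagliardo-Nirenberg inequality. It follows that the potential is fiberwise constant up to $O(e^{-2t})$ with all derivatives, and each curvature estimate then takes a few lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and Main Results}

This paper concerns the normalized K\"ahler-Ricci flow
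\begin{equation}\label{eq_krf}
\partial_t\omega=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0,
\end{equation}
on a compact K\"ahler manifold $X$ with $K_X$ semiample. The solution exists for all $t\geq0$ by \cite{TiZ}. We assume that the Kodaira dimension $m$ satisfies $0<m<N:=\dim X$, and put $n=N-m$. Write $f:X\to X_{\mathrm{can}}$ for the Iitaka fibration, and $S\subset X$ for the union of the fibers over the singular points of $X_{\mathrm{can}}$ and over the critical values of $f$. Outside $S$, the map $f$ is a proper submersion whose fibers $X_z$ are connected Calabi-Yau $n$-folds.

Song-Tian \cite{ST,ST2} showed that $\omega(t)$ converges weakly to the pullback of a canonical metric $\ocan$, which is smooth and K\"ahler on $X_{\mathrm{can}}\setminus f(S)$. They also bounded the scalar curvature \cite{ST3}. Tosatti-Weinkove-Yang \cite{TWY} proved that the convergence is locally uniform on $X\setminus S$. Smooth convergence and a local Ricci bound were obtained by Hein-Lee-Tosatti \cite{HLT}, through an asymptotic expansion modeled on \cite{HT} and proved by a long blow-up argument. Kong \cite{Ko} then refined the estimates for the terms of that expansion in order to control derivatives of the Ricci curvature. Our aim is to reach Kong's results directly from \cite{TWY}.

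Let $\omega_F$ be the semi-Ricci-flat form of \cite{ST2}. It is a smooth closed real $(1,1)$-form on $X\setminus S$, and its restriction to $X_z$ is the Ricci-flat K\"ahler form in $[\omega_0|_{X_z}]$. Omitting pullbacks from the notation, we have on $X\setminus S$
\[
\omega=\on+\ddbar\vp,\qquad \on:=(1-e^{-t})\ocan+e^{-t}\omega_F,
\]
where the potential satisfies (see \cite[\S3.1]{TWY} or \cite[\S5.7]{To})
\begin{equation}\label{eq_MA}
\dot\vp+\vp=\log\frac{e^{nt}(\on+\ddbar\vp)^N}{\binom Nn\,\ocan^m\wedge\omega_F^n}.
\end{equation}

For local statements we fix a holomorphic chart on $X_{\mathrm{can}}\setminus f(S)$ and a smooth trivialization of $f$ over it, both defined near the closure of the unit ball $B\subset\C^m$. Thus $f$ becomes the projection $B\times Y\to B$, with $Y$ closed and connected. The complex structure $J$ need not be a product. Let $g_{Y,z}$ be the Riemannian metric of $\omega_F|_{X_z}$. As in \cite{HT,HLT}, let $\D$ be the connection which, at the points of $X_z$, agrees with the Levi-Civita connection of the product metric $g_{\C^m}+g_{Y,z}$.

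The following six theorems are due to Kong, and carry the same numbers in \cite{Ko}. In them, the norms, the connection $\nabla$, the rough Laplacian $\Delta$ and the curvatures $\Ric$ and $R$ are those of $\omega(t)$.

\begin{theorem}\label{thm_1}
Suppose that $K_X$ is semiample and $0<m<\dim X$. For every compact $K\subset X\setminus S$ there is a constant $C_K$ such that the solution of \eqref{eq_krf} satisfies
\[
|\nabla\Ric|\leq C_K\quad\text{on }K\times[0,\infty).
\]
\end{theorem}

\begin{theorem}\label{thm_2}
In the same setting, $|\nabla^2R|\leq C_K$ on $K\times[0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm_3}
In the same setting, $|\Delta\Ric|\leq C_K$ on $K\times[0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm_4}
On $B\times Y\times[0,\infty)$ we have $|\D\,\Ric|\leq C$.
\end{theorem}

\begin{theorem}\label{thm_5}
On $B\times Y\times[0,\infty)$ we have $|\D^2\Ric|+|\partial_t\Ric|\leq C$.
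\end{theorem}

\begin{theorem}\label{thm_6}
Define a function $\cS$ by $\frac m{n+1}\ocan^{m-1}\wedge\omega_F^{n+1}=\cS\,\ocan^m\wedge\omega_F^n$. If $\cS$ is nonconstant on $X_z$ for some $z\in B$, then for all large $t$,
\[
C^{-1}e^{t/2}\leq\sup_{B\times Y}|\D^3\Ric|\leq Ce^{t/2}.
\]
\end{theorem}

We deduce all six from a single statement about $\vp$. Throughout the paper, $T=O(e^{-at})$ means that, in fixed coordinates on $\overline B\times Y$ and for large $t$, \emph{each space-time derivative} of the components of $T$, of any order $\geq0$, is bounded by a constant times $e^{-at}$. Likewise $T=o(1)$ means that each of these derivatives tends to zero uniformly. By interpolation, $T=o(1)$ as soon as $T=O(1)$ and $T\to0$ uniformly. We write $\Delta_F$ for the fiberwise Laplacian $\tr_{\omega_F}\ddbar$, and $\underline u$ for the fiberwise average of $u$ with respect to $\omega_F^n$.

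\begin{theorem}\label{thm_dec}
Fix $y_0\in Y$ and put $\vp_B(z,t)=\vp(z,y_0,t)$. Then
\[
\vp=\vp_B+e^{-2t}\psi,\qquad \vp_B=O(1),\qquad \psi=O(1),\qquad \Delta_F\psi=\underline{\cS}-\cS+o(1).
\]
\end{theorem}

The main step is to differentiate the \emph{form} $\eta=\omega-\on$ along fixed vector fields that preserve the fibration. A Lie derivative of $\eta$ is exact. Its $(2,0)$ part is of lower order, and its trace is governed by \eqref{eq_MA}. By the Hodge-Riemann relation, these two pieces control the $L^2$ norm of an exact form, with a constant independent of the K\"ahler metric. The collapsing therefore does not affect the estimate. The nonlinear terms are absorbed because $\eta$ is small in $C^0$.

The closest earlier work in method is that of Jian-Shi \cite{JS} on collapsing cscK metrics. They too start from $C^0$ convergence, differentiate along the same vector fields, measure tensors with the same weights, and then invert the fiberwise Laplacian. Their Theorem B contains an elliptic counterpart of Theorem \ref{thm_dec}, and they remark, without details, that many of their arguments apply to the flow. Their main tool is a weighted $W^{2,p}$ estimate for the full real Hessian. It is proved on a product by $L^p$ elliptic theory and heat semigroup bounds, and is transferred to the fibration by freezing the metric and the complex structure. Here that tool is replaced by Stokes' theorem (Lemma \ref{lem_energy}). We need no $L^p$ theory, no model operator and no estimate for the real Hessian, because we never commute a derivative with $\ddbar$.

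The other ingredients are also not new. The term $\underline\cS-\cS$ was identified in \cite{HT,HLT}, and the treatment of the nonlinearity goes back to Moser \cite{Mo}. The view of a Monge-Amp\`ere equation as a system for a closed $2$-form appears, for instance, in Donaldson \cite{Do}. No result of \cite{HLT,HT,JS,Ko} is used below.

\subsection{Paper Outline}
Section \ref{sec_prel} records the estimates we quote, our norms, and three standard lemmas. Theorem \ref{thm_dec} is proved in Section \ref{sec_pot}. Sections \ref{sec_1}, \ref{sec_2} and \ref{sec_3} derive from it the curvature estimates of first, second and third order.

\section{Preliminaries}\label{sec_prel}

The flow is smooth, and a compact subset of $X\setminus S$ is covered by finitely many sets $B\times Y$. It therefore suffices to work on $B\times Y$ for large $t$. Constants $C$ never depend on $t$, but may depend on the number of derivatives taken.

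\subsection{Known Estimates}
The next lemma contains the only estimates for the flow that we take from the literature.

\begin{lemma}[\cite{TWY}]\label{lem_known}
On each compact subset of $X\setminus S$, the potential $\vp$ is uniformly bounded, and $|\omega-\on|_{\on}\to0$ uniformly as $t\to\infty$.
\end{lemma}

The first assertion is contained in \cite[Lemma 3.1]{TWY}. The second is \cite[Theorem 1.2 and p.~685]{TWY}. It is restated in \cite[\S2.2]{LTZ} with the reference form $\on+e^{-t}\ocan$, which makes no difference.

\subsection{Lie Derivatives and Norms}
Choose $r_0\in(1,2]$ so that the chart and the trivialization are defined near the closed ball $\overline{B}_{r_0}$. For large $t$, the form $\on$ is K\"ahler on $\overline B_{r_0}\times Y$. In Sections \ref{sec_prel} and \ref{sec_pot}, pointwise norms and inner products refer to its Riemannian metric $\gn$, and $\Lambda\xi=N\xi\wedge(\on)^{N-1}/(\on)^N$ is the trace of a $2$-form $\xi$.

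Let $\cZ$ consist of $\partial_t$, the real coordinate vector fields $\partial_x$ of $\C^m$, and finitely many vector fields on $Y$ that span $TY$ at every point. These act on time-dependent tensors by Lie derivative, which for $\partial_t$ is ordinary differentiation. For a word $I=Z_1\cdots Z_k$ in $\cZ$ of length $|I|=k$, put
\[
T_I=\mathcal L_{Z_1}\cdots\mathcal L_{Z_k}T,\qquad |T|_k^2=\sum_{|I|\leq k}|T_I|^2,\qquad |T|_{-1}=0 .
\]
We call $T$ \emph{controlled} if $|T|_k\leq C_k$ for every $k$, uniformly for large $t$.

Cover $Y$ by finitely many coordinate balls $U$, each relatively compact in a chart with coordinates $y$. The \emph{scaled components} of a tensor on $\overline B_{r_0}\times U$ are its components in the frame $(\partial_x,e^{t/2}\partial_y)$.

\begin{lemma}\label{lem_norm}
The norm $|T|_k$ is uniformly equivalent to the sum of the absolute values of the $(x,y,t)$-derivatives of order $\leq k$ of the scaled components of $T$. The tensors $J$, $\on$, $\gn$ and their inverses are controlled.
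\end{lemma}

\begin{proof}
The scaled components of $\on$ are smooth functions of $(x,y,e^{-t/2})$ up to $e^{-t/2}=0$. So are those of $J$, because $J$ preserves the vertical bundle, and hence so are those of $\gn$. At $e^{-t/2}=0$ the matrix of $\gn$ is $\diag(g_{\mathrm{can}},g_{Y,z})>0$. This gives the equivalence for $k=0$. For $Z\in\cZ$, the operator $\mathcal L_Z$ sends each frame vector to a combination of frame vectors with smooth $t$-independent coefficients. Since $\cZ$ spans all the directions $(x,y,t)$, the equivalence follows for every $k$ by induction. The second assertion is now immediate.
\end{proof}

In particular, a function is controlled on $\overline B\times Y$ exactly when it is $O(1)$.

\subsection{Three Standard Lemmas}
We set $d^cu=-\frac12du\circ J$, so that $dd^c=\ddbar$. For a real $2$-form $\xi$, let $\xi^-=\frac12(\xi-\xi(J\cdot,J\cdot))$ be its part of type $(2,0)+(0,2)$.

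\begin{lemma}[Integration by Parts]\label{lem_stokes}
At a fixed time, let $u$ be a real function and $\vartheta$ a real $1$-form on $B_{r_0}\times Y$. With respect to the volume form $(\on)^N$,
\begin{align}
\int u\,\Lambda d\vartheta&=-2\int\langle d^cu,\vartheta\rangle&&\text{if $u$ has compact support},\label{eq_A}\\
\int|d\vartheta|^2&=\int(\Lambda d\vartheta)^2+2\int|(d\vartheta)^-|^2&&\text{if $\vartheta$ has compact support}.\label{eq_B}
\end{align}
\end{lemma}

\begin{proof}
Pointwise, $\Lambda(du\wedge\vartheta)=2\langle d^cu,\vartheta\rangle$, and the Hodge-Riemann relation reads
\[
N(N-1)\,\xi^2\wedge(\on)^{N-2}=\big((\Lambda\xi)^2-|\xi|^2+2|\xi^-|^2\big)(\on)^N .
\]
As $d\on=0$, it remains to apply Stokes' theorem to $u\,\vartheta\wedge(\on)^{N-1}$ and to $\vartheta\wedge d\vartheta\wedge(\on)^{N-2}$.
\end{proof}

\begin{lemma}[Moser's Inequality]\label{lem_moser}
Let $q$ be a smooth function near the origin of a Euclidean space, with $q(0)=0$ and $dq(0)=0$. Let $\Omega$ be a bounded convex domain. If $h$ is smooth on $\overline\Omega$ and $\|h\|_{L^\infty}$ is small enough, then
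\[
\|q(h)\|_{H^k(\Omega)}\leq C\|h\|_{L^\infty(\Omega)}\|h\|_{H^k(\Omega)}.
\]
\end{lemma}

\begin{proof}
We have $|q(h)|\leq C|h|^2$. A derivative of $q(h)$ of order $l\in[1,k]$ is a sum of terms $q^{(j)}(h)(\partial^{l_1}h,\dots,\partial^{l_j}h)$ with $l_i\geq1$ and $\sum l_i=l$. For $j=1$, use $|q'(h)|\leq C|h|$. For $j\geq2$, use H\"older's inequality and the Gagliardo-Nirenberg inequality \cite{Ni}
\[
\|\partial^{l_i}h\|_{L^{2l/l_i}}\leq C\|h\|_{L^\infty}^{1-l_i/l}\|h\|_{H^l}^{l_i/l},
\]
which bound the $L^2$ norm of the term by $C\|h\|_{L^\infty}^{j-1}\|h\|_{H^l}$.
\end{proof}

\begin{lemma}[Fiberwise Schauder Estimate]\label{lem_schauder}
Let $P=P_{z,t}$ be a uniformly elliptic family of real second-order operators on $Y$, with $O(1)$ coefficients and no zeroth-order term. If $w(z,y_0,t)=0$ and $Pw=O(e^{-at})$, then $w=O(e^{-at})$.
\end{lemma}

\begin{proof}
Functions on $Y$ that vanish at $y_0$ satisfy $\|w\|_{C^{k+2,1/2}(Y)}\leq C\|Pw\|_{C^{k,1/2}(Y)}$, uniformly in $(z,t)$. Indeed, the Schauder estimate gives this with an extra term $C\|w\|_{C^0}$. If that term could not be dropped, Arzel\`a-Ascoli would produce a nonzero solution of a limit equation $P_\infty w=0$ with $w(y_0)=0$, contrary to the strong maximum principle. Now apply the inequality to the $(z,t)$-derivatives of $w$, which also vanish at $y_0$, and induct on their order.
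\end{proof}

\section{Estimates for the Potential}\label{sec_pot}

\subsection{Energy Estimates}
Put $\theta=d^c\vp$ and $\eta=d\theta=\omega-\on$. Lie derivatives commute with $d$ and with $\partial_t$, so $\eta_I=d\theta_I$. We apply the Leibniz rule to the identities $\eta^-=0$ and $d\vp=2\theta\circ J$, and to the contraction $\Lambda\eta$. Since $J$ and $(\on)^{-1}$ are controlled, we obtain for $|I|\leq k$
\begin{gather}
|(\eta_I)^-|+|(\Lambda\eta)_I-\Lambda(\eta_I)|\leq C|\eta|_{k-1},\label{eq_comm1}\\
|d^c(\vp_I)-\theta_I|\leq C|\theta|_{k-1},\qquad |d^c(\dot\vp_I)-\dot\theta_I|\leq C|\theta|_k .\label{eq_comm2}
\end{gather}
The last inequality is the preceding one for the word $\partial_tI$.

For large $\tau$ and $1\leq\rho\leq r_0$, set
\[
Q_\rho=B_\rho\times Y\times(\tau-\rho,\tau+\rho),\qquad d\mu=e^{nt}(\on)^N\,dt,\qquad \|T\|_{k,\rho}^2=\int_{Q_\rho}|T|_k^2\,d\mu .
\]
The density of $d\mu$ in the coordinates $(x,y,t)$ is a smooth positive function of $(x,y,e^{-t})$, up to $e^{-t}=0$. No constant below depends on $\tau$.

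\begin{lemma}\label{lem_energy}
Let $k\geq0$, $1\leq\rho<\sigma\leq r_0$ and $s=\sigma-\rho$. Then
\begin{align}
\|\dot\vp\|_{k,\rho}^2+\|\eta\|_{k,\rho}^2&\leq C\big(\|\dot\vp-\Lambda\eta\|_{k,\sigma}^2+\|\eta\|_{k-1,\sigma}^2+s^{-2}\|\theta\|_{k,\sigma}^2\big),\label{eq_en1}\\
\|\theta\|_{k,\rho}^2&\leq Cs^{-1}\big(\|\vp\|_{k,\sigma}+\|\theta\|_{k-1,\sigma}\big)\big(\|\eta\|_{k,\sigma}+\|\theta\|_{k,\sigma}\big).\label{eq_en2}
\end{align}
\end{lemma}

\begin{proof}
Take a cutoff $0\leq\chi(z,t)\leq1$, supported in $Q_\sigma$ and equal to $1$ on $Q_\rho$, with $|\dot\chi|+|d\chi|\leq C/s$. This is possible because the fibers are closed and $\gn$ does not shrink in the base directions. Fix $|I|\leq k$. Write $\|\cdot\|$ for the $L^2(d\mu)$ norm, and $\Theta=\|\theta\|_{k,\sigma}$.

By \eqref{eq_A} with $u=\chi^2\dot\vp_I$ and $\vartheta=\theta_I$, and by \eqref{eq_comm2},
\[
\int\chi^2\dot\vp_I\,\Lambda(\eta_I)\,d\mu\leq-2\int\chi^2\langle\dot\theta_I,\theta_I\rangle\,d\mu+C\Theta^2+Cs^{-1}\|\chi\dot\vp_I\|\,\Theta .
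\]
The first term on the right is at most $Cs^{-1}\Theta^2$, as one sees by integrating by parts in $t$, since $\gn$ and the density of $d\mu$ are controlled. The left side is therefore at most $\frac14\|\chi\dot\vp_I\|^2+Cs^{-2}\Theta^2$. Expanding the square of $\dot\vp_I-\Lambda(\eta_I)$, we find
\[
\tfrac12\|\chi\dot\vp_I\|^2+\|\chi\Lambda(\eta_I)\|^2\leq\|\chi(\dot\vp_I-\Lambda(\eta_I))\|^2+Cs^{-2}\Theta^2 .
\]
Next, \eqref{eq_B} with $\vartheta=\chi\theta_I$, for which $d\vartheta=\chi\eta_I+d\chi\wedge\theta_I$, gives
\[
\|\chi\eta_I\|^2\leq C\big(\|\chi\Lambda(\eta_I)\|^2+\|\chi(\eta_I)^-\|^2+s^{-2}\Theta^2\big).
\]
The last two inequalities and \eqref{eq_comm1}, summed over $I$, yield \eqref{eq_en1}.

Finally, \eqref{eq_A} with $u=\chi\vp_I$ and $\vartheta=\theta_I$, together with \eqref{eq_comm2}, gives
\[
2\int\chi|\theta_I|^2d\mu\leq-\int\chi\vp_I\,\Lambda(\eta_I)\,d\mu+C\big(\|\theta\|_{k-1,\sigma}+s^{-1}\|\vp\|_{k,\sigma}\big)\Theta,
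\]
which implies \eqref{eq_en2}.
\end{proof}

We now bring in the equation.

\begin{proposition}\label{prop_control}
The function $\vp$ and the form $\eta$ are controlled on $\overline B\times Y$.
\end{proposition}

\begin{proof}
Define a real endomorphism $h$ by $\eta=\on(h\,\cdot,\cdot)$. Then $\omega^N=\det(1+h)^{1/2}(\on)^N$ and $\Lambda\eta=\frac12\tr h$, so \eqref{eq_MA} becomes
\[
\dot\vp-\Lambda\eta=q(h)-\vp+\log\frac{e^{nt}(\on)^N}{\binom Nn\ocan^m\wedge\omega_F^n},\qquad q(h):=\tfrac12\big(\log\det(1+h)-\tr h\big).
\]
The logarithm of the volume ratio is a smooth function of $(x,y,e^{-t})$, hence controlled. By Lemma \ref{lem_known}, $\delta:=\sup_{Q_{r_0}}|\eta|$ tends to zero as $\tau\to\infty$. Apply Lemma \ref{lem_moser} to the matrix of scaled components of $h$ on the domains $B_\sigma\times U\times(\tau-\sigma,\tau+\sigma)$. These are affine images of one fixed domain with bounded distortion, so the constant is uniform. In view of Lemma \ref{lem_norm}, we get
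\begin{equation}\label{eq_nonlin}
\|\dot\vp-\Lambda\eta\|_{k,\sigma}\leq C\delta\|\eta\|_{k,\sigma}+\|\vp\|_{k,\sigma}+C .
\end{equation}

Put
\[
E_k(\rho)=\|\vp\|_{k,\rho}^2+\|\dot\vp\|_{k,\rho}^2+\|\theta\|_{k,\rho}^2+\|\eta\|_{k,\rho}^2 .
\]
We show by induction on $k$, starting from $E_{-1}=0$, that $E_k(r)$ is bounded independently of $\tau$ for each $r\in[1,r_0)$. Fix $r<r'<r_0$, so that $E_{k-1}(r')\leq C$. Then also $\|\vp\|_{k,r'}\leq C$. For $k=0$ this is Lemma \ref{lem_known}. For $k\geq1$ it holds because the spatial fields in $\cZ$ have bounded length, so that \eqref{eq_comm2} gives $|\vp|_k\leq C(|\vp|+|\dot\vp|_{k-1}+|\theta|_{k-1})$.

Let $r\leq\rho<\sigma\leq r'$, and put $s=\sigma-\rho$ and $\rho'=\rho+s/2$. By \eqref{eq_en2} for the radii $\rho'<\sigma$, we have $\|\theta\|_{k,\rho'}^2\leq Cs^{-1}E_k(\sigma)^{1/2}$. Insert this and \eqref{eq_nonlin} into \eqref{eq_en1} for the radii $\rho<\rho'$. The result is
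\[
E_k(\rho)\leq C\delta^2E_k(\sigma)+Cs^{-3}E_k(\sigma)^{1/2}+C\leq2^{-7}E_k(\sigma)+C's^{-6},
\]
where the last step holds once $\tau$ is so large that $C\delta^2\leq2^{-8}$. The number
\[
M=\sup_{r\leq\rho<r'}(r'-\rho)^6E_k(\rho)
\]
is finite, because $\vp$ is smooth on $\overline Q_{r'}$. The choice $\sigma=(\rho+r')/2$ gives $M\leq\frac12M+2^6C'$, and hence $E_k(r)\leq C$. For the remaining bounded range of $\tau$, the bound holds by smoothness. This completes the induction.

The proposition follows from Lemma \ref{lem_norm} and the Sobolev embedding on $Q_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_dec}}
By Proposition \ref{prop_control} and Lemma \ref{lem_norm}, we have $\vp=O(1)$, hence $\vp_B=O(1)$, and $e^t\eta|_{X_z}=O(1)$. The function $u=e^t(\vp-\vp_B)$ therefore satisfies $\Delta_Fu=O(1)$, so $u=O(1)$ by Lemma \ref{lem_schauder}. Thus
\begin{equation}\label{eq_omega}
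\omega=\beta+e^{-t}\tom,\qquad \beta:=(1-e^{-t})\ocan+\ddbar\vp_B,\qquad \tom:=\omega_F+\ddbar u,
\end{equation}
where $\beta$ and $\tom$ are $O(1)$ and $\beta$ is pulled back from $B$. Lemma \ref{lem_known} gives $\beta=\ocan+o(1)$, so that $\cB:=\beta^m/\ocan^m=1+o(1)$.

On each fiber we have $\tom^n/\omega_F^n=1+Pu$, where
\[
Pw:=\sum_{j=0}^{n-1}\frac{\ddbar w\wedge\omega_F^j\wedge\tom^{n-1-j}}{\omega_F^n}.
\]
Since $\tom|_{X_z}=e^t\omega|_{X_z}>0$, the operator $P$ satisfies the hypotheses of Lemma \ref{lem_schauder}. Moreover, $\underline{Pu}=0$ by Stokes' theorem.

Put $v=\vp+\dot\vp$ and $v_B=\vp_B+\dot\vp_B$, so that $v=v_B+e^{-t}\dot u$. Substituting \eqref{eq_omega} into \eqref{eq_MA} and expanding, we obtain
\begin{equation}\label{eq_expand}
e^{v_B+e^{-t}\dot u}=\cB\,(1+Pu)+e^{-t}\,\frac m{n+1}\,\frac{\beta^{m-1}\wedge\tom^{n+1}}{\ocan^m\wedge\omega_F^n}+O(e^{-2t}).
\end{equation}
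The functions $v_B$ and $\cB$ are constant along the fibers. Subtracting fiberwise averages therefore gives $Pu=O(e^{-t})$. By Lemma \ref{lem_schauder}, $\psi:=e^tu=O(1)$.

We now know that $e^{-t}\dot u=O(e^{-2t})$, that $\tom=\omega_F+O(e^{-t})$, and that $Pu=e^{-t}\Delta_F\psi+O(e^{-2t})$. Hence \eqref{eq_expand} reads
\[
e^{v_B}=\cB+e^{-t}\big(\Delta_F\psi+\cS+o(1)\big).
\]
Subtracting fiberwise averages once more gives $\Delta_F\psi=\underline\cS-\cS+o(1)$. \qed

\section{First-Order Ricci Estimates}\label{sec_1}

From here on, norms are taken with respect to $\omega$, which is uniformly equivalent to $\on$ by Lemma \ref{lem_known}. We call a covariant tensor \emph{basic} if it is $O(1)$ and is pulled back from $B$ at each time. A basic tensor has bounded norm. An arbitrary covariant $\ell$-tensor that is $O(1)$ has norm at most $Ce^{\ell t/2}$.

Equations \eqref{eq_krf} and \eqref{eq_MA} give $\Ric=-\ocan-\ddbar v$ and $R=-m-\dot v$. By Theorem \ref{thm_dec}, $v=v_B+e^{-2t}(\dot\psi-\psi)$. Consequently
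\begin{equation}\label{eq_ric}
\Ric=\alpha+e^{-2t}\gamma,\qquad R=-m-\dot v_B+O(e^{-2t}),
\end{equation}
where $\alpha=-\ocan-\ddbar v_B$ is basic and $\gamma=\ddbar(\psi-\dot\psi)=O(1)$.

\begin{proof}[Proof of Theorem \ref{thm_4}]
The connection $\D$ is smooth and independent of $t$, and it preserves basic tensors. So $\D^k\alpha$ is basic, and $\D^k\gamma$ is an $O(1)$ tensor with $k+2$ indices. Hence
\begin{equation}\label{eq_Dk}
|\D^k\Ric|\leq C+Ce^{(k-2)t/2}\qquad\text{for all }k\geq0 .
\end{equation}
Take $k=1$.
\end{proof}

The Levi-Civita connection behaves almost as well. We cover $\overline B\times Y$ by finitely many holomorphic charts $(z^1,\dots,z^N)$ in which $f=(z^1,\dots,z^m)$. The letters $a,b$ denote base indices, that is, indices $\leq m$.

\begin{lemma}\label{lem_LC}
If $T$ is basic, then $|\nabla T|\leq C$. If $T$ is a covariant $\ell$-tensor and $T=O(1)$, then $|\nabla^kT|\leq Ce^{(k+\ell)t/2}$ for all $k\geq0$.
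\end{lemma}

\begin{proof}
By \eqref{eq_omega}, the metric is $g_{p\bar q}=\beta_{p\bar q}+e^{-t}\tilde g_{p\bar q}$. Multiplying the last $n$ rows of this matrix by $e^t$ gives an $O(1)$ matrix. Its determinant $e^{nt}\det g$ is bounded below, so its inverse is $O(1)$ as well. It follows that $g^{p\bar q}=O(e^t)$ and, using Hermitian symmetry, that $g^{p\bar q}=O(1)$ if $p$ or $q$ is a base index. The Christoffel symbols are
\[
\Gamma^r_{pq}=g^{r\bar b}\,\partial_p\beta_{q\bar b}+e^{-t}g^{r\bar s}\,\partial_p\tilde g_{q\bar s}=O(1).
\]
Thus $\nabla$ preserves $O(1)$ tensors, which proves the second assertion.

The first summand in $\Gamma^r_{pq}$ vanishes unless both $p$ and $q$ are base indices. The second is $O(e^{-t})$ when $r$ is a base index. Therefore $\nabla dz^a=-\Gamma^a_{pq}\,dz^p\otimes dz^q$ has bounded norm, and the first assertion follows from the Leibniz rule.
\end{proof}

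\begin{proof}[Proof of Theorem \ref{thm_1}]
By \eqref{eq_ric} and Lemma \ref{lem_LC},
\[
|\nabla\Ric|\leq|\nabla\alpha|+e^{-2t}|\nabla\gamma|\leq C+Ce^{-t/2}.\qedhere
\]
\end{proof}

\section{Second-Order Curvature Estimates}\label{sec_2}

\begin{proof}[Proof of Theorem \ref{thm_5}]
Take $k=2$ in \eqref{eq_Dk}. For the time derivative, \eqref{eq_ric} gives $\partial_t\Ric=\dot\alpha+O(e^{-2t})$, and $\dot\alpha$ is basic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}]
By \eqref{eq_ric}, $dR$ is the sum of a basic $1$-form and an $O(e^{-2t})$ $1$-form. Lemma \ref{lem_LC} gives $|\nabla^2R|\leq C+Ce^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_3}]
By Lemma \ref{lem_LC} we have $e^{-2t}|\nabla^2\gamma|\leq C$, so it remains to bound $\Delta\alpha$. Write $\alpha=i\alpha_{a\bar b}\,dz^a\wedge d\bar z^b$. The same lemma bounds $\nabla\alpha_{a\bar b}$, $\nabla^2\alpha_{a\bar b}$ and $\nabla dz^a$, where the $\alpha_{a\bar b}$ are regarded as functions. Hence
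\[
|\Delta\alpha|\leq C+C\sum_a|\Delta\,dz^a| .
\]
Each $z^a$ is holomorphic, and therefore harmonic. The Bochner formula gives $|\Delta\,dz^a|\leq C|\Ric|\,|dz^a|$, which is bounded by \eqref{eq_Dk} with $k=0$.
\end{proof}

\section{Third-Order Ricci Estimates}\label{sec_3}

\begin{proof}[Proof of Theorem \ref{thm_6}]
The upper bound is \eqref{eq_Dk} with $k=3$. For the lower bound, choose $z\in B$ such that $\cS$ is nonconstant on $X_z$, and let $\nabla_F$ be the Levi-Civita connection of $g_{Y,z}$. The definition of $\D$ gives $(\D T)|_{X_z}=\nabla_F(T|_{X_z})$ for every covariant tensor $T$. Since $\alpha|_{X_z}=0$, it follows that
\[
(\D^3\Ric)|_{X_z}=e^{-2t}\nabla_F^3(\gamma|_{X_z}).
\]
By Theorem \ref{thm_dec}, and because $\cS$ does not depend on $t$,
\[
\tr_{\omega_F}(\gamma|_{X_z})=\Delta_F\psi-\partial_t\Delta_F\psi=\underline\cS-\cS+o(1).
\]
The trace commutes with $\nabla_F$, and $\omega|_{X_z}$ is comparable to $e^{-t}\omega_F|_{X_z}$. Along $X_z$ we therefore have
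\[
|\D^3\Ric|\geq C^{-1}e^{5t/2}e^{-2t}\,\big|\nabla_F^3\cS+o(1)\big|_{g_{Y,z}} .
\]
Finally, $\nabla_F^3\cS$ does not vanish identically on $X_z$. If it did, $\Delta_F\cS$ would be constant on the closed connected manifold $X_z$, hence zero, and $\cS$ would be constant there.
\end{proof}

\end{document}
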